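\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\kr{{\rm cr}}
\def\claim#1#2{\medskip\noindent{\rm(#1)}\quad{\sl #2}\par\medskip}
\title{\bf Crossing-Critical Partially Drawn Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partially drawn graph is a graph together with a prescribed crossing-free
drawing of a subgraph. We show that every $k$-crossing-critical partially drawn
graph has crossing number $O(k)$. This extends a theorem of Richter and
Thomassen and answers a question of Hamm and Hlin\v{e}n\'y. We also show that
these graphs have tree-width $O(k^2)$ when they are connected, and that
otherwise their tree-width is unbounded already for $k=6$.
\end{abstract}

\section{Introduction}

Graphs are finite, and loops and parallel edges are allowed. A {\em partially
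drawn graph} is a triple $P=(G,H,\eta)$, where $H$ is a subgraph of a graph $G$
and $\eta$ is a crossing-free drawing of $H$. The edges of $H$ are {\em fixed},
and the other edges are {\em free}. The {\em crossing number} $\kr(P)$ is the
least number of crossings in a drawing of $G$ that extends $\eta$. We obtain
$P-e$ by deleting the edge $e$ from $G$, and also from $H$ if it is fixed. We say
that $P$ is {\em $k$-crossing-critical} if $\kr(P)\ge k$ and $\kr(P-e)<k$ for
every edge $e$, fixed or free. When $H$ is null these are the usual notions.

The theory of ordinary crossing-critical graphs starts from the theorem of
Richter and Thomassen~\cite{RT} that their crossing number is at most
$2.5k+16$. Bar\'at and T\'oth~\cite{BT} lowered the bound to $2k+O(\sqrt k)$, and
recently Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'{\i}k and Wesolek~\cite{CGHMW}
lowered it to $1.5k+O(1)$. For each $k$ these graphs have bounded
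tree-width~\cite{GRS} and even bounded path-width~\cite{Hl}, and their structure
is described in~\cite{DHM}.

Much less is known when a part of the drawing is prescribed. Angelini et
al.~\cite{Ang} showed how to test whether $\kr(P)=0$, and Jel\'{\i}nek,
Kratochv\'{\i}l and Rutter~\cite{JKR} found the obstructions. Hamm and
Hlin\v{e}n\'y~\cite{HH} proved that computing $\kr(P)$ is fixed-parameter
tractable. They also found critical partially drawn graphs with arbitrarily
many nested cycles, which cannot occur in the ordinary setting, and asked for the
structure of the critical ones~\cite[Section~5]{HH}. As the first obstacle they
named the lack of an analogue of the Richter--Thomassen theorem. Our main result
supplies it.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that every $k$-crossing-critical partially drawn
graph has crossing number at most $ck$.
\end{theorem}

\noindent
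In~\cite{HH} the prescribed drawing may itself have crossings, which are not
counted. In that generality no bound exists. Take as fixed edges a spiral and a
radial segment that crosses all its turns, and prescribe the ends of one free
edge on the two sides of the resulting nested curves. This instance is
$1$-crossing-critical, and its crossing number is as large as we please. We
therefore keep $\eta$ crossing-free, as in~\cite{Ang,JKR}.

Hamm and Hlin\v{e}n\'y suggested that a result like Theorem~\ref{thm:main}
would lead to a bound on tree-width. This turns out to depend on connectivity.

\begin{theorem}\label{thm:tw}
If $(G,H,\eta)$ is $k$-crossing-critical and $G$ is connected, then $G$ has
tree-width $O(k^2)$.
\end{theorem}

\begin{theorem}\label{thm:grid}
There are $6$-crossing-critical partially drawn graphs of arbitrarily large
tree-width.
\end{theorem}

\noindent
We do not know whether tree-width can be replaced by path-width in
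Theorem~\ref{thm:tw}.

Richter and Thomassen delete an edge of a short cycle and put it back along the
rest of the cycle. This is not enough here. A fixed edge has to return to its
prescribed place, and a free edge may be forced around a vertex of large degree.
We use a separator to cut $G$ into parts of bounded size, as in~\cite{CGHMW}.
Euler's formula then shows that a large graph has either a simple local
configuration, or a family of parallel curves that pairwise share zero, one or two
vertices. Such families are analogous to the nests of Hern\'andez-V\'elez,
Salazar and Thomas~\cite{HST}. We delete an edge from one curve of the family
and redraw that curve next to its neighbor. The proof of Theorem~\ref{thm:tw}
combines drawings along uncrossed nested cycles, as in~\cite{Hl,HST}. The
additional difficulty, which also arises in~\cite{HH}, is that prescribed
pieces may not be reflected.

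All drawings are piecewise linear and lie in the oriented sphere. No edge passes
through a vertex, and no three edges cross at one point. A drawing of $H$ is
{\em valid} if it is the image of $\eta$ under an orientation-preserving
homeomorphism. A {\em drawing of $P$} is a drawing of $G$ whose restriction to
$H$ is valid; we may always assume that this restriction is $\eta$ itself. We use
the standard fact that a crossing-free drawing is determined, up to such a
homeomorphism, by its rotation system and the partition of its boundary walks
into faces. Here isolated vertices count as walks.

Section~\ref{sec:redraw} contains two lemmas. Theorems~\ref{thm:main},
\ref{thm:tw} and~\ref{thm:grid} are proved in Sections~\ref{sec:cr},
\ref{sec:tw} and~\ref{sec:grid}, respectively.

\section{Redrawing a part}\label{sec:redraw}

Let $P=(G,H,\eta)$ be $k$-crossing-critical. It has a free edge $e$, because
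$\kr(P)>0$. Take a drawing of $P-e$ with fewer than $k$ crossings, and let $X$
consist of $e$ and one free edge from each crossing. Then $|X|\le k$, and $P-X$
has a crossing-free drawing $\gamma_0$. We keep this notation throughout
Sections~\ref{sec:redraw}--\ref{sec:tw}.

A {\em pocket} is a closed disk with no end of an edge of $X$ in its interior,
whose boundary is either disjoint from $\gamma_0$ or meets it in just one point,
a vertex of $H$.

\begin{lemma}\label{lem:pocket}
No edge of $\gamma_0$ lies in a pocket.
\end{lemma}

\begin{proof}
Suppose that an edge $g$ lies in a pocket $\Delta$. Take a drawing of $P-g$ with
fewer than $k$ crossings that agrees with $\eta$, and erase the edges and
vertices that $\gamma_0$ draws in the interior of $\Delta$. There is a small
disk $\Delta'\subseteq\Delta$ that avoids the remaining drawing, except that it
has the same boundary vertex as $\Delta$ if there is one. Copy
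$\gamma_0\cap\Delta$ into $\Delta'$. This changes $\eta$ only by an isotopy, and
so $\kr(P)<k$, a contradiction.
\end{proof}

Let $S\subseteq V(G)$. We call the vertices of $S$ {\em hubs} and all other
vertices {\em light}. A {\em part} $K$ consists of a component $K^\circ$ of
$G-S$, the edges joining it to $S$, and their ends. Those edges are the {\em hub
edges} of $K$, and $d(K)$ denotes their number.

Let $F$ be a subgraph of a part, drawn in some drawing $\gamma$. A thin
neighborhood of $\gamma(F)$ is a union of {\em nodes} and {\em bands}. The nodes
are small disks around the light vertices of $F$ and around the crossings on $F$,
together with a narrow sector for each end of an edge of $F$ at a hub. The bands
follow the remaining pieces of edges. A graph is drawn {\em along $F$} if it lies
in this neighborhood, its light vertices lie in nodes, and each of its edges
runs through each band at most twice, lengthwise.

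\begin{lemma}\label{lem:along}
For every $r$ there is a constant $c_r$ with the following property. Let $L$ be
the union of one or two parts, each with at most $r^2$ edges, and let
$g\in E(L)$. Let $F$ be a subgraph of $L-g$ such that $F-S$ is non-null and
connected, and every hub of $L$ is incident with an edge of $F$. Let $\gamma$ be
a drawing of $P-g$ with fewer than $k$ crossings that agrees with $\eta$. Suppose
that some isotopy of $\eta$, moving only edges and light vertices of $L$, ends
with $H\cap L$ drawn along $F$. Then $\kr(P)\le c_rk$.
\end{lemma}

\begin{proof}
Erase the edges and light vertices of $L$ from $\gamma$, and draw $H\cap L$ as
the isotopy prescribes. The resulting drawing of $H$ is valid. The neighborhood
of $\gamma(F)$ stays connected when the hubs are removed, and it reaches every
hub of $L$. We can therefore put the other light vertices of $L$ in a node, and
draw each free edge of $L$ along $F$ so that the new edges are parallel within
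each band.

No edge outside $L$ is incident with a light vertex of $F$. Such edges thus enter
the neighborhood only at crossings on $F$, with one arc in each of those nodes.
There are at most $k+O(r^2)$ nodes. Each contains a number of vertices and arcs
bounded in terms of $r$, and so we can arrange that it contains a bounded number
of crossings. All other crossings are crossings of $\gamma$.
\end{proof}

\section{Bounding the crossing number}\label{sec:cr}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
The constant $c$ will be chosen at the end. Suppose that $P=(G,H,\eta)$ is
$k$-crossing-critical with $\kr(P)>ck$, and choose it with $|V(G)|+|E(G)|$
minimum. Then $G$ has no isolated vertex and no free loop. Every vertex of degree
two belongs to $H$, for otherwise it could be suppressed.

\claim{1}{Let $u,u'$ be distinct vertices of degree two, joined by an edge
$e\notin X$. Then $e$ is free, and the other edge $e'$ at $u'$ is fixed.}

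Suppose not, so that $e$ is fixed or both edges are free. Obtain $P'$ by
suppressing $u'$, where the new edge is fixed if and only if both $e$ and $e'$
are. A drawing of $P$ with one edge deleted gives a drawing of $P'$ with the
corresponding edge deleted and no more crossings; we let the new edge
correspond to $e'$. Conversely, take a drawing of $P'$ and insert $u'$ on the new
edge close to $u$. This gives a drawing of $P$. That is clear if both edges are
fixed. If only $e$ is fixed, we have added a pendant fixed edge at a vertex with
at most one other fixed edge, and there is only one way to do so. If both are
free, then $u$ is incident with only one face of $\eta$, and $u'$ belongs in
that face because $e$ is uncrossed in $\gamma_0$. Thus $P'$ is a smaller
counterexample. This proves~(1).
\medskip

Let $m=|E(G)|$ and $\varepsilon>0$. Lipton and Tarjan~\cite{LT} proved that for
every $\delta>0$ there is an integer $r$ such that every planar graph on $n$
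vertices has a set of at most $\delta n$ vertices whose deletion leaves components
with at most $r$ vertices. We apply this to $G-X$, and add to the set the ends
of the edges of $X$ and the vertices of large degree. For a suitable
$r=r(\varepsilon)\ge2$ we get a set $S$ with
\[
s:=|S|\le 2k+\varepsilon m
\]
that contains the ends of all edges of $X$, such that every light vertex has
degree at most $r$ and every component of $G-S$ has at most $r$ vertices. Now
subdivide each edge of $G-X$ that has both ends in $S$. This affects neither
criticality nor $\kr(P)$, and minimality will not be used again. The parts
partition the edges of $G-X$, and each has at most $r^2$ edges. By~(1), each
component of the subgraph induced by the light vertices of degree two has at most
two vertices.

We shall take $c\ge c_r$. Thus it is a contradiction whenever the hypotheses of
Lemma~\ref{lem:along} can be met. Our aim is to prove that $G-X$ has $O(s)$
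edges. Here and below the implied constants are absolute; in particular they do
not depend on $\varepsilon$ or $r$. Positions and faces refer to $\gamma_0$.

\claim{2}{Let $g$ be a free edge of a part $K$. Then $g$ is a cut-edge of
$K^\circ$, or it is the only edge of $K$ at some hub.}

Otherwise Lemma~\ref{lem:along} applies with $L=K$ and $F=K-g$, without moving
anything.

\claim{3}{Every part has at most one light vertex of degree one.}

Let $y$ be such a vertex of $K$, and let $g=yu$ be its edge. By
Lemma~\ref{lem:pocket} we have $u\notin V(H)$. Also $y\in V(H)$, for otherwise
$g$ could be added to any drawing of $P-g$ without crossings. It therefore
suffices to show that $K^\circ$ contains no other vertex of $H$. If it does, let
$z$ be one nearest to $y$ in $K^\circ$. Then $z$ is incident with the face of
$H-y$ that contains $y$. Move $y$ next to $z$, and apply Lemma~\ref{lem:along}
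with $F=K-y$. This proves~(3).
\medskip

The {\em core} is the plane graph obtained from $H$ by repeatedly deleting light
vertices of degree at most one, and then adding any missing hubs as isolated
vertices. The deleted vertices form trees, each joined to the core by at most one
edge of $H$. We call such a tree, with its joining edge, a {\em twig}. It is a
{\em stub} if it is joined to a hub, and it is {\em floating} if it is not joined
to the core. Each twig lies in one part.

We use three kinds of isotopies of $\eta$. A twig can be shrunk into an
arbitrarily small neighborhood of the vertex to which it is joined. A shrunken
stub can be turned around its hub until it lies beside the next fixed edge. A
floating twig can be shrunk and moved to any point of its face.

A part is {\em soft} if none of its light vertices is in the core. If $K$ is
soft, then $K^\circ$ lies in one face of the core, and it is a tree by~(2). A
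{\em corner} of a face of the core is an angle of that face at a hub, between
two consecutive core edges (which coincide if the hub has degree one in the core).

\claim{4}{Let $\phi$ be a face of the core that is incident with an edge, and is
an open disk or an open annulus with no hub on its boundary. If $K$ is a part
with $K^\circ$ in $\phi$, then $K$ has edges in two different corners of $\phi$.}

Indeed, otherwise $K$ and the regions that it encloses within $\phi$ lie in a
pocket.

\claim{5}{Let a face $\phi$ of the core be an open disk that is incident with an
edge and has at most one corner. Then it has a corner at a hub of degree one in
the core.}

Suppose not. The light vertices on the boundary of $\phi$ belong to one part $K$,
and by~(4) so do all twigs in $\phi$. If $\phi$ has a corner, let $g$ be one of
the two distinct edges forming it. Otherwise the boundary of $\phi$ has minimum
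degree at least two, and we let $g$ be an edge of a cycle in it. In either case
$g$ occurs once in the boundary walk, and the rest of the walk has no hub in its
interior. Shrink the twigs in $\phi$, move them next to the rest of the walk,
and push $g$ across $\phi$ until it runs along that walk. Now
Lemma~\ref{lem:along} applies with $F=K-g$. This proves~(5).
\medskip

A {\em strand} is a cycle of the core with no hub, or a path of the core whose
ends (possibly equal) are its only hubs, such that all its light vertices have
degree two in the core. A face of the core is {\em ordinary} if it is an open
annulus between two strands without hubs, or an open disk with two corners
between two distinct strands. Strands separated by ordinary faces form the nests
mentioned in the introduction. We write $K(Q)$ for the part containing a
strand~$Q$.

\claim{6}{No strand has an ordinary face on both sides.}

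We first show that an ordinary face $\phi$ between strands $Q$ and $Q'$ meets no
part other than $K(Q)$ and $K(Q')$. Any other part that meets $\phi$ has all its
light vertices in $\phi$. By~(4) the face is then a disk, and each such part joins
the two corners. These parts are thus linearly ordered; let $K'$ be the one
nearest to $Q$. At each corner the edges of $K'$ are consecutive, and the edges
between them and $Q$ belong to $K(Q)$. We can therefore turn the stubs of $K'$
until they lie beside fixed edges of $K(Q)$, and move its floating twigs next to
$Q$. Lemma~\ref{lem:along} applies with $L=K(Q)\cup K'$, $F=K(Q)$ and any edge $g$
of $K'$, a contradiction.

Next we show that $K(Q)\ne K(Q')$. Otherwise shrink the twigs in $\phi$ and those
joined to light vertices of $Q'$, move the former next to $Q$, and push $Q'$
across $\phi$ until it runs along $Q$. Let $g$ be a hub edge of $Q'$, or any edge
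of $Q'$ if it has no hub. Then Lemma~\ref{lem:along} applies with $F=K(Q)-g$.

Now suppose that $Q_2$ has ordinary faces $\phi$ and $\phi'$ on its two sides,
with opposite strands $Q_1$ and $Q_3$. Put $K_i=K(Q_i)$. Since $K_2$ differs from
$K_1$ and $K_3$, it lies in $\phi\cup Q_2\cup\phi'$. At each corner of $\phi'$,
the edges of $K_2$ come between $Q_2$ and the edges of $K_3$. Hence we can shrink
all twigs of $K_2$ and bring them next to $Q_2$. Having done so, we push $Q_2$ with
these twigs across $\phi$ as before. Lemma~\ref{lem:along} applies with
$L=K_1\cup K_2$, $F=K_1$ and any edge $g$ of $K_2$. This proves~(6).

\claim{7}{The core is obtained from a graph with $O(s)$ edges by subdividing
edges with light vertices.}

We may assume that the core has an edge. For a face $\phi$ let $c(\phi)$ be its
number of corners, and let $\chi(\phi)$ be its Euler characteristic, that is, two
minus its number of boundary components. Euler's formula gives
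\[
\sum_{u}\frac{\deg(u)-2}{2}+\sum_\phi\Bigl(\frac{c(\phi)}2-\chi(\phi)\Bigr)=s-2,
\]
where $u$ ranges over the light vertices of the core and degrees are taken in
the core. By~(5) at most $s$ terms are negative, and each of them equals $-1/2$.
So the positive terms have sum $O(s)$.

It follows that the light vertices of degree at least three have total degree
$O(s)$. It also follows that the faces with a non-zero term have $O(s)$ corners
and boundary components in total. A face with a zero term is a disk with two
corners or an annulus with none. It is ordinary unless it is incident with a
light vertex of degree at least three or a hub of degree at most one, and that
happens for $O(s)$ faces. Thus the faces that are not ordinary are incident with
$O(s)$ strands in total. By~(6) these are all the strands, and~(7) follows.
\medskip

By~(7) only $O(s)$ parts are not soft, and the core has $O(s)$ hub edges.
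By~(2) every cycle of $G-S$ lies in the core, and so $G-S$ has cycle rank $O(s)$.
It remains to count the other hub edges.

\claim{8}{If two edges of a part $K$ are consecutive around a hub, then both
belong to the core.}

Both are fixed by~(2). If one of them, say $g$, belongs to a stub, then we
shrink the stub, turn it until it lies beside the other edge, and apply
Lemma~\ref{lem:along} with $F=K-g$.

\claim{9}{At most $s$ soft parts $K$ have $d(K)\le1$.}

Such a part is a tree. By Lemma~\ref{lem:pocket} it has a hub $v$, and
$v\notin V(H)$. Suppose that two such parts $K,K'$ have the same hub. They lie in
the same face of the core, and we may assume that $K$ has a twig if $K'$ has
one. Move the twigs of $K'$, which are floating, next to a twig of $K$, and apply
Lemma~\ref{lem:along} with $F=K$ and any edge $g$ of $K'$. This proves~(9).
\medskip

Let $\Gamma$ be the bipartite plane graph obtained from $\gamma_0$ by contracting
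a spanning tree of each $K^\circ$ and deleting the resulting loops. Its vertices
are the hubs and the parts. A {\em row} is a sequence of distinct soft parts $K$
with $d(K)=2$, in which consecutive members are incident with a common face of
$\Gamma$ that is a disk of length four. The members of a row lie in one face of
the core, and their hub edges form a consecutive sequence at each of the two
ends of the row.

\claim{10}{There is no row of six parts.}

Suppose that there is one. We choose distinct members $K,K'$ such that the twigs
of $K'$ can be moved next to twigs of $K$. Then Lemma~\ref{lem:along} applies
with $F=K$ and any edge $g$ of $K'$.

If some member has no twig, take it as $K'$ and choose $K$ arbitrarily. So assume
that all members have twigs. Floating twigs of any member can then be moved next
to a twig of any other, and only stubs need attention. If some member has no
stub, take it as $K'$. If two consecutive members have two stubs each, take them
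as $K$ and $K'$. In the remaining case at least three members have exactly one
stub, and two of them have it at the same end. Take one of these as $K'$, and let
$K$ be the nearest other member with a stub at that end. This proves~(10).

\claim{11}{$\Gamma$ has $O(s)$ edges and $O(s)$ vertices.}

We may assume that $\Gamma$ has at least three edges. Let $|\phi|$ be the total
length of the boundary walks of a face $\phi$ of $\Gamma$. Euler's formula gives
\[
\sum_K\Bigl(\frac{d(K)}2-1\Bigr)+\sum_\phi\Bigl(\frac{|\phi|}4-\chi(\phi)\Bigr)=s-2.
\]
The negative terms are at least $-1$. They come from parts with $d(K)\le1$ and
from disks of length two, and by (7), (8) and~(9) there are $O(s)$ of them.
Consequently the parts with $d(K)\ge3$ have total degree $O(s)$, and the faces
other than disks of length four have total length $O(s)$. The remaining parts,
with $O(s)$ exceptions, are soft, have $d(K)=2$, and have a disk of length four on
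each side that they share with another soft part of degree two. Thus the soft
parts of degree two can be divided into $O(s)$ rows. Now~(11) follows from~(10).
\medskip

We can now count the edges of $G-X$. The sum of $\deg_G(u)-2$ over the light
vertices $u$ is at most twice the cycle rank of $G-S$ plus $|E(\Gamma)|$, and
hence is at most $O(s)$. By~(3) and~(11) there are $O(s)$ light vertices of degree
one. So the light vertices of degree other than two have total degree $O(s)$.
The light vertices of degree two induce components with at most two vertices,
and each such component is a cycle of $G-S$, or is incident with a hub edge, or
is adjacent to a light vertex of degree other than two. Therefore $G-X$ has at
most $C_0s$ edges, for an absolute constant $C_0$.

Take $\varepsilon=1/(2C_0)$, which determines $r$. Then
$m\le k+C_0(2k+\varepsilon m)$, and so $m\le(4C_0+2)k$. Return to the graph before
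subdivision, let $e$ be a free edge, and draw $P-e$ with fewer than $k$ crossings.
The crossings divide the edges into at most $m+2k$ pieces, and $e$ can be inserted
so that it crosses each piece at most once. Hence
$\kr(P)\le m+3k\le(4C_0+5)k$. This is a contradiction if
$c=\max\{c_r,4C_0+5\}$.~\qed

\section{Bounding the tree-width}\label{sec:tw}

By a theorem of Robertson, Seymour and Thomas~\cite{RST}, there is a constant $C$
such that every planar graph of tree-width at least $Cw$ contains, as a subgraph,
a wall with $w$ horizontal and $w$ vertical paths. We call these paths the
{\em lines} of the wall. Every edge lies on at most two lines.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:tw}.}
Let $T$ be a sufficiently large constant multiple of $k$, and suppose that the
tree-width of $G$ exceeds a sufficiently large multiple of $k^2$. Since
$|X|\le k$, the planar graph $G-X$ contains a wall with $4k$ disjoint square
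subwalls along its diagonal, each having $4T+1$ lines in each direction. In each
square let $C_i$, for $1\le i\le2T$, be the cycle formed by the four lines at
distance $i$ from the two central lines. We call these cycles {\em frames}. In
$\gamma_0$ the frames of a square are nested, and the outermost frames of the
squares bound disjoint closed disks. At least $2k$ of these disks, say
$\Delta_1,\dots,\Delta_{2k}$, contain no end of an edge of $X$. Let $G_j$ be the
subgraph drawn in $\Delta_j$.

\claim{1}{Let $C^-,C,C^+$ be consecutive frames in $\Delta_j$, with $C^-$
innermost, and let $g$ be an edge of the wall strictly inside $C^-$. Assume that
$g$ is free, or that $g$ and the three frames are fixed. Let $\beta$ be a drawing
of $P-g$ with fewer than $k$ crossings, in which no edge of the closed annulus
between $C^-$ and $C^+$ is crossed. Let $\alpha$ be $\gamma_0$, or a drawing of
$P-g'$ in which no edge of $G_j$ is crossed, where $g'$ is a free edge of the
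wall in another square. Then $C$ cannot be oriented so that $C^-$ is on its left
and $C^+$ on its right in both $\alpha$ and $\beta$.}

Suppose that it can. Let $B$ and $B^+$ be the $C$-bridges of $G$ containing $C^-$
and $C^+$. Since $G$ is connected, $B$ contains everything inside $C^-$, and $B^+$
contains everything outside $C^+$, including $X$. Each other $C$-bridge has an
attachment and lies in the annulus, and so it is uncrossed in both drawings. In
both drawings $B$ lies to the left of $C$ and $B^+$ to the right; note that $g$
and $g'$ lie on cycles disjoint from $C$. If $g$ is fixed, add it to $\beta$ in
its prescribed position. It then lies inside $C^-$ and crosses only edges of $B$.
Thus both drawings are valid on all of $H$.

Consider a bridge other than $B,B^+$ that has only one attachment $v$. By
Lemma~\ref{lem:pocket} we have $v\notin V(H)$. In either drawing we can therefore
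shrink the bridges attached only at $v$ and turn them around $v$ to the right
side of $C$, keeping the drawing valid. After this, any bridge other than $B$ that
lies on the left contains an uncrossed path joining two vertices of $C$, and $B$
lies on one side of that path. Hence in each of the two drawings there is a
closed disk that contains $B$, meets the rest of the drawing only in the
attachments of $B$, and has these attachments on its boundary in the order of
$C$. Replace the contents of this disk in $\beta$ by the contents of the disk in
$\alpha$, preserving orientation. The result is a drawing $\delta$ of $G$ with
fewer than $k$ crossings.

It remains to check that $\delta$ is valid on $H$. Perturb the two disks so that
their boundaries meet $H$ exactly in the set $A$ of vertices that have fixed edges
both in $B$ and outside $B$. Both disks then cut $H$ into the same two subgraphs,
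and we may assume that neither subgraph is null. At each vertex of $A$ the fixed
edges of $B$ form an interval of the rotation, and so $\delta$ has the same
rotation system on $H$ as $\eta$.

The vertices of $A$ divide the boundaries of the two disks into corresponding
arcs. Corresponding arcs lie in the same face of $\eta$, because they leave a
vertex of $A$ between the same two edges. If $A$ is empty, both boundaries lie
in the unique face incident with both subgraphs. So each face of $\delta(H)$ is
glued from regions that come from a single face of $\eta$. By Euler's formula
$\delta(H)$ and $\eta$ have equally many faces. They thus partition the boundary
walks into faces in the same way, and $\delta$ is a drawing of $P$. This
contradiction proves~(1).
\medskip

Suppose first that for some $j\le2k$ all edges of the wall on and inside the frame
$C_T$ of $\Delta_j$ are fixed. Let $g$ be an edge of the wall strictly inside
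$C_1$, and let $\beta$ be a drawing of $P-g$ with fewer than $k$ crossings. Fewer
than $2k$ edges are crossed, and so three consecutive frames among
$C_1,\dots,C_T$ span an annulus with no crossed edge. These frames are fixed,
and hence are drawn in the same way in $\beta$ and $\gamma_0$, contrary to~(1).

We may therefore choose, for each $j\le2k$, a free edge $g_j$ of the wall on or
inside the frame $C_T$ of $\Delta_j$, and a drawing $\gamma_j$ of $P-g_j$ with
fewer than $k$ crossings. Choose $j\ne1$ such that no edge of $G_j$ is crossed in
$\gamma_1$. Call a line {\em spoiled} if it contains $g_1$, $g_j$, or an edge
crossed in $\gamma_1$ or $\gamma_j$. There are $O(k)$ spoiled lines. For $i=1,j$ we
can thus find three consecutive frames of $\Delta_i$ among
$C_{T+1},\dots,C_{2T}$ that are formed by unspoiled lines and span an annulus with
no edge crossed in $\gamma_i$.

The union of the unspoiled lines is uncrossed in $\gamma_0$, $\gamma_1$ and
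$\gamma_j$. Contracting the intersections of its lines and deleting pendant paths
gives a subdivision of a large grid, whose embedding is unique up to reflection.
So two of the three drawings induce the same embedding of it. If $\gamma_j$ is one
of the two, we contradict~(1) in $\Delta_j$ with $\beta=\gamma_j$. Otherwise we
contradict~(1) in $\Delta_1$ with $\beta=\gamma_1$ and $\alpha=\gamma_0$.~\qed

\section{Building a large grid}\label{sec:grid}

An isolated vertex of $H$ may be placed anywhere in its face. A free edge joining
two such vertices can therefore be drawn at any point where their faces come
close. We use four faces that spiral through a large grid.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:grid}.}
Let $q\ge5$ with $q\equiv1\pmod4$, and let $N\ge q^2+4q$. Take vertices
$a,b,x_1,\dots,x_N$. For $j=1,2,3,4$ let $P_j$ be the path
$a,x_j,x_{j+4},x_{j+8},\dots,b$. Draw these paths without crossings in cyclic
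order, and let $\Phi_j$ be the face between $P_j$ and $P_{j+1}$. Subscripts of
paths and faces are read modulo four. In $\Phi_j$ draw a path
\[
Z_j=a,\;x_j,\;x_{j+q},\;x_{j+4},\;x_{j+4+q},\;\dots,\;x_i,\;x_{i+q},\;b
\]
of new edges, where $i$ is the largest integer with $i\equiv j\pmod4$ and
$i+q\le N$. The first edge of $Z_j$ is parallel to the first edge of $P_j$, and its
last edge is parallel to the last edge of $P_{j+1}$. These two edges cut two
digons off $\Phi_j$. Let $\Phi_j'$ be the remaining face, and put a new vertex
$y_j$ in it.

Let $H$, drawn as described, consist of the paths $P_j$, the first and last edges
of the paths $Z_j$, and the vertices $y_j$. The free edges are the other edges of
the paths $Z_j$ and two new edges $y_1y_3$ and $y_2y_4$. This defines $P$. The
vertices $x_{1+4u+qv}$ with $0\le u,v<q$ are distinct and span a $q\times q$ grid,
and so $G$ has tree-width at least $q$.

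\claim{1}{$\kr(P)\ge6$.}

In any drawing of $P$, each of $y_1y_3$ and $y_2y_4$ crosses
$P_1\cup\dots\cup P_4$ at least twice. The ends of a free edge of $Z_j$ are
internal vertices of $P_j$ and $P_{j+1}$, and so such an edge lies in $\Phi_j$
unless it crosses one of the four paths. Hence either a free edge of
$Z_2\cup Z_4$ crosses one of those paths, or $Z_2\cup Z_4$ separates $y_1$ from
$y_3$ and is crossed by $y_1y_3$. This gives a fifth crossing. The same argument
for $Z_1\cup Z_3$ and $y_2y_4$ gives a sixth, different from the others.

\claim{2}{Every edge of the eight paths is crossed by an arc that joins
$\Phi'_{j-1}$ to $\Phi'_{j+1}$, for some $j$, and crosses exactly three edges.}

The path $Z_j$ divides $\Phi_j$ into {\em left} regions, which are incident with
edges of $P_j$, and {\em right} regions, which are incident with edges of
$P_{j+1}$. Each edge of $Z_j$ lies between a left and a right region. Every edge
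of $P_j$ except the last is incident with $\Phi'_{j-1}$, and each left region is
incident with such an edge. Every edge of $P_{j+1}$ except the first is incident
with $\Phi'_{j+1}$, and each right region is incident with such an edge. We thus
get a suitable arc through any edge of $Z_j$, through any edge of $P_j$ but the
last, and through any edge of $P_{j+1}$ but the first. This proves~(2).
\medskip

Let $e$ be an edge of the eight paths. Move $y_{j-1}$ and $y_{j+1}$ within their
faces, and draw the edge joining them along an arc through $e$ given by~(2). Draw
the other new edge along a similar arc elsewhere. This drawing of $P$ has six
crossings, one of them on $e$, and so $\kr(P-e)\le5$. Deleting $y_1y_3$ or $y_2y_4$
from it leaves three crossings. Thus $P$ is $6$-crossing-critical.~\qed

\medskip
The examples become simple when the eight end edges of the paths $Z_j$ are
subdivided. For fixed $q$ they then have $3|V(G)|-O(1)$ edges. Adding a
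sufficiently large complete graph as a new component with free edges therefore
gives, for one value of $k$, infinitely many simple $k$-crossing-critical
partially drawn graphs of average degree greater than six. By~\cite{HST} there
are only finitely many such graphs when nothing is prescribed.

\end{document}
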